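# The $BP\langle n\rangle$-based Adams $E_2$-term at every height

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix a prime $p$ and work $p$-locally. Write $H=H\mathbb F_p$, $H_*$ for mod $p$ homology, $A_*$ for the dual Steenrod algebra, and $R^a$ for an $a$-fold smash power. The Adams spectral sequence based on a ring spectrum $R$ has
$$E_2^{s,t}(X;R)=H^s\,\pi_t(R^{\bullet+1}\wedge X).$$

### Known results

Burklund and Pstrągowski [BuP] describe this group by quiver comodules when $R_*R$ is not flat. For $R=H\mathbb Z_{(p)}=BP\langle0\rangle$ they prove [BuP, Theorems 1.4, 1.5] that
$$\Theta:\mathrm{Syn}_{\mathcal P}(\mathrm{Sp})\to \mathrm{Syn}_{\mathbb F_p}(\mathrm{Sp})\times_{\mathrm{Syn}_{\mathbb F_p}(\mathrm{Mod}_{\mathbb Z})}\mathrm{Syn}_{\mathcal P}(\mathrm{Mod}_{\mathbb Z})$$
is fully faithful, as is its analogue for bounded derived categories. The resulting Mayer–Vietoris sequence expresses the $E_2$-term through classical Ext groups. They leave open the positive-height cases $k(n)$ and $BP\langle n\rangle$ [BuP, §5].

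For $BP\langle1\rangle$ at odd primes, González computed the cohomology of the $E_1$-term of the sphere modulo torsion, and proved a vanishing line of slope $1/(p^2-p-1)$ [G1, G2]. For $bo$, the torsion part is computed in a range in [BBBCX]. The structure of $BP\langle n\rangle_*BP\langle n\rangle$ is known for $n\le2$ [A, C1, C2, T]. I know of no formula for the full $BP\langle n\rangle$-based $E_2$-term in terms of classical Ext groups for any $n\geq1$.

### New results

We give such a formula for every $n$. We also show that $\Theta$ is an equivalence.

Fix $n\ge0$ and let $E(n)$ be the exterior algebra on the Milnor primitives $Q_0,\dots,Q_n$. Except in Theorem F, $R$ is a *form of $BP\langle n\rangle$*. This means a connective, finite type, homotopy associative ring spectrum with ring maps $BP\to R\to H$ identifying $H_*R$ with $A_*\square_{E(n)_*}\mathbb F_p$. The spectra of [HW] are examples.

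Call $X$ *torsion-free* if it is bounded below and each $H_i(X;\mathbb Z_{(p)})$ is finitely generated and free. The sphere is the main example.

Put $v_0=p$ and $I=(v_0,v_1,\dots)\subset BP_*$. Let
$$N=BP_*/(p^\infty,v_1^\infty,\dots,v_n^\infty)$$
be the chromatic comodule of [MRW]. For $k\ge0$, let $F^kN$ be spanned by the fractions
$$\frac{v_{n+1}^{e_{n+1}}v_{n+2}^{e_{n+2}}\cdots}{p^{a_0}v_1^{a_1}\cdots v_n^{a_n}},\qquad a_i\ge1,\quad \sum e_j-\sum a_i\ge k .$$
These are subcomodules (Lemma 5.1). Put $\mathrm{gr}^kN=F^kN/F^{k+1}N$. For a comodule $L$ write
$$\mathrm{Ext}^{s,t}(L;X)=\mathrm{Ext}^{s,t}_{BP_*BP}(BP_*,\,L\otimes_{BP_*}BP_*X).$$

**Theorem A.** *Let $X$ be torsion-free.*

1. *For odd $p$ there is a natural isomorphism*
$$E_2^{s,t}(X;R)\cong W^{s,t}\oplus\bigoplus_{k\ge1}\mathrm{Ext}^{s-n-k-1,\,t-k}(\mathrm{gr}^kN;X)$$
*and a long exact sequence*
$$\cdots\to \mathrm{Ext}^{s-n-1,t}(F^1N;X)\xrightarrow{\gamma}E_2^{s,t}(X;BP)\to W^{s,t}\to \mathrm{Ext}^{s-n,t}(F^1N;X)\to\cdots,$$
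*where $\gamma$ is the algebraic map (5.1).*

2. *For every $p$ there is a natural long exact sequence*
$$\cdots\to D^{s,t}\to E_2^{s,t}(X;BP)\to E_2^{s,t}(X;R)\to D^{s+1,t}\to\cdots$$
*and a first-quadrant spectral sequence $\mathrm{Ext}^{i,t}(N_j;X)\Rightarrow D^{i+j,t}$. Here $N_{n+1}=F^1N$, $N_{n+k+2}=\Sigma^k\mathrm{gr}^kN$ for $k\ge1$, and $N_j=0$ otherwise.*

The Mayer–Vietoris sequence also extends. Blow up the stack of $(BP_*,BP_*BP)$ along $I$. Let $\mathfrak M_n$ be the open substack on which $v_0,\dots,v_n$ generate the ideal of the exceptional divisor, and let $\mathfrak E_n\subset\mathfrak M_n$ be that divisor. Let $\mathcal F_X$ be the pullback of $BP_*X$. The cohomology groups below are defined concretely in (2.1).

**Theorem B.** *For every $p$ and every torsion-free $X$ there is a natural long exact sequence*
$$\cdots\to E_2^s(X;R)\to \mathrm{Ext}^s_{A_*}(\mathbb F_p,H_*X)\oplus H^s(\mathfrak M_n;\mathcal F_X)\to T^s\to E_2^{s+1}(X;R)\to\cdots$$
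*and a first-quadrant spectral sequence $\Sigma^kH^i(\mathfrak E_n;\mathcal F_X(k))\Rightarrow T^{i+k}$. For odd $p$,*
$$T^s=\bigoplus_{k\ge0}\Sigma^kH^{s-k}(\mathfrak E_n;\mathcal F_X(k)).$$

For $n=0$, the groups $H^*(\mathfrak M_0;\mathcal F_X)$ and $T^*$ are $H_*(X;\mathbb Z_{(p)})$ and $\mathrm{Ext}_{A(0)}(\mathbb F_p,H_*X)$, as in [BuP]. Both theorems rest on an extension of the results of Adams and Culver to all heights.

**Theorem C.** *For all $p$, $n$ and $a\ge1$, the mod $p$ Adams spectral sequence of $R^a$ collapses. The torsion subgroup of $\pi_*R^a$ is killed by $I$ and injects into the zero line. The quotient by it is even and torsion-free over $R_*$.*

**Corollary D.** *Let $d_n=(n+2)|v_{n+1}|-\sum_{i=1}^n|v_i|$.*

1. *The map $E_2^{*,t}(\mathbb S;BP)\to E_2^{*,t}(\mathbb S;R)$ is an isomorphism for $t<d_n$, but not for $t=d_n$.*
2. *For odd $p$ and every $n\ge1$, $E_2^{s,t}(\mathbb S;R)=0$ for $t<\varphi(s)$, where $\varphi(2m+\epsilon)=2(p-1)(pm+\epsilon)$ for $\epsilon\in\{0,1\}$.*

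Part 2 extends González's vanishing line to all $n\geq1$.

**Theorem E.** *The functor $\Theta$ is an equivalence. So are the comparison functor*
$$\mathrm{Comod}_{\mathcal Q}\to\mathrm{Rep}(\mathcal P)\times_{\mathrm{Comod}_{A(0)_*}}\mathrm{Comod}_{A_*}$$
*of [BuP] and its analogue for bounded derived categories.*

Finally, Theorem F in §8 extends the $E_2$-level decomposition of [BuP] to $k(n)$ at odd primes, for arbitrary $X$. Theorems A and B are proved only for torsion-free $X$, and we claim no categorical pullback at positive height.

The double complexes below follow Miller [Mi]. The observation that the topological and algebraic resolutions share a torsion subcomplex is from [BBBCX], where it is traced to Davis. Our "weight" is Culver's "length". Lemma 3.2 is a regularity argument in the style of [EFS].

## 2. Preliminaries

### Adams filtration

Let $M$ be bounded below and of finite type, with mod $p$ Adams filtration $F^k\pi_*M$. Put
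$$\rho(M)=\bigoplus_{k\ge0}F^k\pi_*M,\qquad e(M)=\bigoplus_{k\ge0}\mathrm{Ext}^k_{A_*}(\mathbb F_p,H_*M).$$
Both are graded by $k$, which we call the *degree*, and by the stem. The filtration is multiplicative and defines the $p$-adic topology on each homotopy group. If the Adams spectral sequence collapses, the associated graded is $e(M)$.

**Lemma 2.1.** *Let $C$ be a complex of finitely generated $\mathbb Z_{(p)}$-modules. Suppose subcomplexes $C=F^0\supset F^1\supset\cdots$ define the $p$-adic topology on each term. If $H^s(\mathrm{gr}\,C)=0$, then $H^s(C)=0$.*

*Proof.* Successive approximation gives $H^s(C\otimes\mathbb Z_p)=0$, and $\mathbb Z_p$ is faithfully flat over $\mathbb Z_{(p)}$. ∎

We use the following standard facts about a torsion-free spectrum $Y$ (see [A, R]).

- $BP\wedge Y$ is a free $BP$-module, its Adams spectral sequence collapses, and its Adams filtration is $I$-adic.
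- $BP_*Y\to H_*Y$ is onto. So the coaction on $H_*Y$ lands in $H_*BP\otimes H_*Y$, and every $Q_i$ acts trivially.

In particular $\rho(BP)=\bigoplus I^k$ is the Rees algebra, with quotient
$$e(BP)=\bigoplus I^k/I^{k+1}=B:=\mathbb F_p[q_0,q_1,\dots].$$
Let $\tilde v_i\in\rho(BP)_1$ be $v_i$ placed in degree one. It maps to $q_i$, up to a unit. Put $J=(\tilde v_0,\dots,\tilde v_n)$.

### Local cohomology

The local cohomology $H_J^*(G)$ of a $\rho(BP)$-module $G$ is the cohomology of $\check C\otimes G$, where
$$\check C=\bigotimes_{i=0}^n\big(\rho(BP)\to\rho(BP)[\tilde v_i^{-1}]\big).$$
The ideals $I$ and $(v_0,\dots,v_n)$ are invariant. Hence the ideal $J_b$ generated by $J$ in $S_b=\rho(BP^{b+1})$ does not depend on the smash factor used. Neither does the local cohomology of an $S_b$-module.

We need a model that is natural for coface maps. Let $U_b$ be the space of bihomogeneous primes of $S_b$ not containing $J_b$. These form a simplicial space. A bigraded $S_b$-module $G$ defines a sheaf of bigraded modules on $U_b$. Let $\mathcal LG$ be the global sections of its Godement resolution, and let $\Gamma G$ be the fibre of $G\to\mathcal LG$.

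These functors are exact and take cosimplicial modules to cosimplicial complexes. The cover of $U_b$ by the loci $\tilde v_i\neq0$ gives $H^*(\Gamma G)=H^*_J(G)$. If a bounded-below complex $C$ has $J$-power torsion cohomology, then $\mathcal LC$ is acyclic, so $\Gamma C\simeq C$.

For torsion-free $X$ put $Y_b=BP^{b+1}\wedge X$. The groups in Theorem B are the cohomology groups of the simplicial presentation of $\mathfrak M_n$:
$$H^s(\mathfrak M_n;\mathcal F_X)=H^s\mathrm{Tot}\,(\mathcal L\rho(Y_\bullet))_0,\qquad H^s(\mathfrak E_n;\mathcal F_X(k))=H^s\mathrm{Tot}\,(\mathcal Le(Y_\bullet))_k. \tag{2.1}$$
They are graded by the stem, and depend only on the comodule $BP_*X$.

## 3. A Koszul complex

Write $P=H_*BP=\mathbb F_p[t_1,t_2,\dots]$ and $t_0=1$. For odd $p$, $t_i$ and $\tau_i$ are the conjugate Milnor generators. For $p=2$, put $t_i=\zeta_i^2$ and $\tau_i=\zeta_{i+1}$.

At every prime, $H_*R$ is free over $P$ on the square-free monomials in the $\tau_m$ with $m>n$. The *weight* of such a monomial is its number of factors. The $Q_i$ act as $P$-linear derivations, with
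$$Q_i\tau_m=t_{m-i}^{p^i}\quad(i\le m),\qquad Q_i\tau_m=0\quad(i>m).$$
Put $B_n=\mathbb F_p[q_0,\dots,q_n]$. Change of rings gives $B$-linear isomorphisms, natural in the spectrum $Z$:
$$e(BP\wedge Z)=H\Big(B\otimes H_*Z,\ \sum_{i\ge0}q_iQ_i\Big),\qquad e(R\wedge Z)=H\Big(B_n\otimes H_*Z,\ \sum_{i\le n}q_iQ_i\Big). \tag{3.1}$$
Thus $K=B\otimes H_*R$, graded by weight, is the Koszul complex over $B\otimes P$ on the elements
$$r_m=\sum_{i=0}^m q_i\,t_{m-i}^{p^i},\qquad m>n.$$

**Lemma 3.1.** *For $h\le n$, the homology of $K[q_h^{-1}]$ lies in weight $0$ and is a faithfully flat $B[q_h^{-1}]$-algebra.*

*Proof.* Fix $l>n$ and consider $r_{n+1},\dots,r_l$ in $\mathbb F_p[q_0,\dots,q_l][q_h^{-1}][t_1,\dots,t_l]$. Take a prime of the coefficient ring, and let $j\le h$ be the least index with $q_j$ outside it. Over the residue field,
$$r_m=q_j\,t_{m-j}^{p^j}+(\text{a polynomial in }t_1,\dots,t_{m-j-1}).$$
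So each $r_m$ is, up to a unit, monic of positive degree in a variable absent from its predecessors. On every fibre the sequence is therefore regular, with nonzero quotient.

For a flat local map of Noetherian local rings, a sequence that is regular on the closed fibre is regular and has flat quotient [Mat, Corollary to Theorem 22.5]. Hence this finite Koszul complex resolves a faithfully flat algebra. Extend scalars to $B[q_h^{-1}]$ and take the colimit over $l$. ∎

**Lemma 3.2.** *Let $M=R^a\wedge Y$, with $a\ge1$ and $Y$ torsion-free. Give $H_*Y$ weight $0$. Put $\Lambda=H_*(R^{a-1}\wedge Y)$ and*
$$\bar V=Q_0\cdots Q_n\Lambda\subset e(M)_0,\qquad \bar e(M)=e(M)/\bar V.$$

1. *$\bar V$ is the $J$-power torsion of $e(M)$ and contains every class of positive weight. The $B_n$-module $\bar e(M)$ is torsion-free.*
2. *$H^*_J(\bar e(M))_k=0$ for all $k\ge0$.*

*Proof.* Write $e=e(M)$. By (3.1), it is the homology of
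$$B_n\otimes\Lambda=B_n\otimes_BK^{\otimes_B(a-1)}\otimes H_*Y.$$
By Lemma 3.1, $K[q_h^{-1}]$ is a flat resolution of a flat module. So $e[q_h^{-1}]$ lies in weight $0$ and is flat over $B_n$. In particular, the positive-weight part of $e$ is $J$-power torsion.

Let $\mathbb H^*$ be the cohomology of $\check C\otimes(B_n\otimes\Lambda)$, with total degree equal to Čech degree plus polynomial degree. This double complex has finitely many columns, so both of its spectral sequences converge.

The module $H_J^i(B_n)$ vanishes for $i\ne n+1$. For $i=n+1$ it lies in degrees $\le-n-1$, with top class $(q_0\cdots q_n)^{-1}$. Hence $\mathbb H^s=0$ for $s>0$, and $\mathbb H^0$ is a quotient of $\Lambda$. This holds naturally for any $E(n)$-module $\Lambda$.

If $\Lambda$ is free over $E(n)$, the homology of $B_n\otimes\Lambda$ is $Q_0\cdots Q_n\Lambda$ in degree $0$. This is $J$-torsion, so it equals $\mathbb H^0$. Mapping a free module onto our $\Lambda$ shows that the image of $\mathbb H^0\to e_0$ is $\bar V$.

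The other spectral sequence is
$$E_2^{i,k}=H^i_J(e)_k\Longrightarrow\mathbb H^{i+k}.$$
Its differentials preserve the sum of degree and weight. So $d_r$, for $r\geq2$, raises $i$ by $r$ and raises the weight by $r-1$. Its target is therefore higher local cohomology of a $J$-power torsion module, which is zero. The spectral sequence degenerates, and
$$H^i_J(e)_k=0\quad\text{for }i+k>0,\qquad H^0_J(e)=\bar V.$$

It follows that $\bar e$ embeds in $\bigoplus_he[q_h^{-1}]$, which proves (1). Also $H^0_J(\bar e)=0$ and $H^i_J(\bar e)=H^i_J(e)$ for $i\ge1$, which proves (2). ∎

## 4. The homotopy of smash powers

There is a map $\delta:\Sigma^{-d}H\to R$, with $d=\sum_{i\le n}|Q_i|$, whose composite to $H$ is $Q_0\cdots Q_n$ (compare [Mar]). Indeed, the Adams spectral sequence for $[H,R^\wedge_p]_*$ has $E_2=\mathrm{Ext}_{E(n)}(\mathbb F_p,A)$. The Steenrod algebra $A$ is free, hence injective, over $E(n)$. So the $E_2$-term lies on the zero line, and the class $Q_0\cdots Q_n$ is realized. Finally, $[H,R]_*=[H,R^\wedge_p]_*$, because $p$ acts invertibly on the fibre of completion.

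**Proposition 4.1.** *Let $M$ be as in Lemma 3.2, and let $V\subset\pi_*M=\rho(M)_0$ be the torsion subgroup.*

1. *The Adams spectral sequence of $M$ collapses, $V$ maps isomorphically to $\bar V$, and $IV=0$.*
2. *The module $\bar\rho(M)=\rho(M)/V$ has $H_J^*(\bar\rho(M))_k=0$ for all $k\ge0$.*

*Proof.* (1) Classes of weight $0$ come from $e(BP^a\wedge Y)$, so they are permanent cycles. Classes of positive weight lie in $\bar V$. The map $\delta_*:\Lambda\to\pi_*M$ lifts each element of $\bar V$ to an element killed by $p$. This proves collapse, and shows that the image of $V$ contains $\bar V$.

The leading term of a nonzero element of $V$ is $q_0$-power torsion. By Lemma 3.2(1) it lies in $\bar V$, and in particular has degree $0$. Hence $V\cap F^1=0$ and $V\cong\bar V$. Finally $IV\subset V\cap F^1=0$.

(2) The complex $\check C$ is the colimit of the finite Koszul complexes
$$\mathrm{Kos}_j=\bigotimes_{i=0}^n\big(\rho(BP)\xrightarrow{\tilde v_i^{\,j}}\rho(BP)\big),\qquad j\ge1.$$
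Each $\mathrm{Kos}_j$ becomes contractible when any $\tilde v_i$ is inverted. So $\mathrm{Kos}_j\otimes\bar e\simeq\mathrm{Kos}_j\otimes\check C\otimes\bar e$. In degree $k\ge0$, the latter is finitely filtered by sums of shifts of $(\check C\otimes\bar e)_{k+mj}$ with $m\ge0$. It is acyclic by Lemma 3.2(2).

Now filter $(\mathrm{Kos}_j\otimes\bar\rho)_k$ by its subcomplexes $(\mathrm{Kos}_j\otimes\bar\rho)_{k'}$ for $k'\ge k$. By (1), the quotients are the acyclic complexes $(\mathrm{Kos}_j\otimes\bar e)_{k'}$. Apply Lemma 2.1 in each stem, and take the colimit over $j$. ∎

**Proof of Theorem C.** Take $Y=\mathbb S$. It remains to consider $\pi_*M/V$. Its associated graded is $\bar e(M)$, which lies in weight $0$ and hence in even stems. It is torsion-free over $B_n=\mathrm{gr}\,R_*$. Taking leading terms shows that $\pi_*M/V$ is torsion-free over $R_*$. ∎

Since $V$ is the torsion subgroup and $\bar V$ is its image, $\bar\rho$ and $\bar e$ are natural for all maps between the spectra of Lemma 3.2. For the spectra $Y_b$, which have torsion-free homotopy, put $\bar\rho=\rho$ and $\bar e=e$.

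## 5. Descent

**Lemma 5.1.** *For $k\ge0$, the groups $H^i_J(\rho(Y_b))_k$ and $H^i_J(e(Y_b))_k$ vanish for $i\ne n+1$. For $i=n+1$ they are*
$$F^kN\otimes_{BP_*}\pi_*Y_b\qquad\text{and}\qquad\mathrm{gr}^kN\otimes_{BP_*}\pi_*Y_b.$$
*The $F^kN$ are subcomodules. As $b$ varies, these groups form the cobar complexes for $\mathrm{Ext}(F^kN;X)$ and $\mathrm{Ext}(\mathrm{gr}^kN;X)$. The lowest nonzero group of $F^kN$ is $\mathbb Z/p$, in stem $d_n+(k-1)|v_{n+1}|>k|v_{n+1}|$.*

*Proof.* Since $Y_b$ is a free $BP$-module, it suffices to compute for $BP$. The degree $k$ part of $\check C$ is a subcomplex of the Čech complex of $BP_*$ on $v_0,\dots,v_n$. It is spanned by the monomials $\prod_{i\ge0}v_i^{e_i}$ with $\sum e_i\ge k$, where only inverted variables may have negative exponents.

This subcomplex splits according to $(e_1,e_2,\dots)$. A summand with $e_i\ge0$ for some $1\le i\le n$ is the cone of an identity map. Every other summand is the inclusion
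$$p^{\max(c,0)}\mathbb Z_{(p)}\to p^c\,\mathbb Z_{(p)},\qquad c=k-\sum_{i\ge1}e_i,$$
in Čech degrees $n$ and $n+1$. So the cohomology lies in degree $n+1$ and maps isomorphically onto
$$F^kN\subset N=H^{n+1}_{(v_0,\dots,v_n)}(BP_*).$$
The exact sequences $0\to\rho_{k+1}\to\rho_k\to e_k\to0$ give the result for $e$.

The coaction on $N$ is the one obtained from local cohomology by flat base change. The computation applies to $BP\wedge BP$ using either factor, so the coaction preserves $F^kN$. Naturality of local cohomology then identifies the cobar complexes. The lowest fraction in $F^kN$ is $v_{n+1}^{k+n+1}/(pv_1\cdots v_n)$. ∎

We define the map $\gamma$ of Theorem A as the composite
$$\mathrm{Ext}^{s-n-1}(F^1N;X)\cong H^s\mathrm{Tot}\,(\Gamma\rho(Y_\bullet))_1\to H^s(I\pi_*Y_\bullet)\to H^s(\pi_*Y_\bullet). \tag{5.1}$$

For $G=\rho$ or $G=e$, consider the augmented Amitsur complex
$$C_G(Y_b)=\big[G(Y_b)\to G(R\wedge Y_b)\to G(R^2\wedge Y_b)\to\cdots\big],$$
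with $G(R^a\wedge Y_b)$ in position $a$. Define $\bar C_G(Y_b)$ in the same way using $\bar G$. The two complexes agree in degrees $k\ge1$, and the kernel of $C_G\to\bar C_G$ is killed by $J$.

By §2, local cohomology of these terms can be computed using either an $R$-factor or a $BP$-factor. So Lemma 3.2(2) and Proposition 4.1(2) apply to every term with $a\ge1$.

**Proposition 5.2.** *Let $G=\rho$ or $e$, and let $k\ge0$.*

1. *The cohomology of $\bar C_G(Y_b)$ is $J$-power torsion.*
2. *There are quasi-isomorphisms, natural in $b$ and compatible with the maps to $G(Y_b)_k$:*
$$\bar C_G(Y_b)_k\leftarrow(\Gamma\bar C_G(Y_b))_k\to(\Gamma G(Y_b))_k.$$
3. *$H^s\big(\bar G(R^{\bullet+1}\wedge X)_k\big)\cong H^s\mathrm{Tot}\,(\mathcal LG(Y_\bullet))_k$.*

*Proof.* For either $G$, (1) implies (2). The left map is a quasi-isomorphism by (1). The right map is one because the terms with $a\geq1$ have no local cohomology in degree $k$.

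To prove (1), we may replace $\bar C_G$ by $C_G$, and the free module $Y_b$ by $BP$.

Take $G=e$. By (3.1) and Lemma 3.1, $C_e(BP)[q_h^{-1}]$ is the augmented Amitsur complex of a faithfully flat algebra. It is therefore exact for each $h\le n$. This proves (1) and (2) for $e$.

By (2) and Lemma 5.1, for $k\ge1$ the complex $C_e(BP)_k$ is acyclic in stems $\le k|v_{n+1}|$. The complex $C_\rho(BP)_k$ is filtered with quotients $C_e(BP)_{k'}$ for $k'\ge k$. By Lemma 2.1, it is acyclic in the same range.

Take a cohomology class of $C_\rho(BP)$ in degree $k$ and stem $u$, and let $i\le n$. Its product with $\tilde v_i^{\,m}$ has degree $k+m$ and stem $u+m|v_i|$. For large $m$ this stem is at most $(k+m)|v_{n+1}|$, so the product vanishes. This proves (1) and (2) for $\rho$.

For (3), consider the maps, in degree $k$,
$$\bar G(R^{\bullet+1}\wedge X)\to\mathrm{Tot}\,\bar G(R^{\bullet+1}\wedge Y_\bullet)\to\mathrm{Tot}\,\mathcal L\bar G(R^{\bullet+1}\wedge Y_\bullet)\leftarrow\mathrm{Tot}\,\mathcal LG(Y_\bullet).$$
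Each $R^{a+1}\wedge X$ is a $BP$-module, so its augmented $BP$-Amitsur complex is split. Hence the first map is a quasi-isomorphism. The second is one by the vanishing of local cohomology. The third is one because $\mathcal L\bar C_G(Y_b)$ is acyclic by (1). ∎

## 6. Proofs of Theorems A and B

Let $\Omega(M)$ be the cobar complex of the $A_*$-comodule $H_*M$. For any spectrum $Z$, the augmented complex $H_*(R^\bullet\wedge Z)$ is exact, since $\mathbb F_p\to H_*R$ is a split injection of vector spaces. Hence
$$\mathrm{Tot}\,\Omega(R^\bullet\wedge Z)\ \text{is acyclic}. \tag{6.1}$$

For odd $p$, the number of $\tau$'s grades the Hopf algebra $A_*$. So for torsion-free $Y$, the complex $\Omega(R^a\wedge Y)$ has a *total weight* grading, preserved by all cofaces. The change of rings (3.1) preserves it if each $q_i$ has total weight $1$. By Lemma 3.2(1), and directly for $M=Y_b$,
$$\bar e(M)_k\ \text{has total weight }k. \tag{6.2}$$

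**Proof of Theorem A(2).** By (6.1), there is a spectral sequence converging to zero with
$$E_2^{a,k}=H^a(C_e(Y_b)_k),\qquad d_r:E_r^{a,k}\to E_r^{a+r,\,k-r+1}.$$
It is natural in $b$, and it preserves the internal degree, which is the stem plus $k$.

By Proposition 5.2(2) and Lemma 5.1, row $k\ge1$ is concentrated at $a=n+1$, where it equals $\mathrm{gr}^kN\otimes\pi_*Y_b$. So the only possible differentials are
$$d_{k+1}:E^{n+1,k}\to E^{n+k+2,0}\qquad(k\ge1). \tag{6.3}$$
They must all be isomorphisms, and the rest of row $0$ must vanish. This computes $H^*(C_e(Y_b)_0)$.

Proposition 4.1(1) gives an exact sequence
$$0\to C_\rho(Y_b)_1\to\pi_*(R^\bullet\wedge Y_b)\to C_e(Y_b)_0\to0.$$
By Proposition 5.2(2) and Lemma 5.1, the left term has cohomology $F^1N\otimes\pi_*Y_b$, in position $n+1$ only. The right term has cohomology only in positions $\geq n+3$. Therefore, naturally in $b$,
$$H^j\,\pi_*(R^\bullet\wedge Y_b)\cong N_j\otimes_{BP_*}\pi_*Y_b. \tag{6.4}$$

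Let $D^*$ be the cohomology of the double complex $\pi_*(R^a\wedge Y_b)$, for $a,b\ge0$. Then (6.4) gives the asserted spectral sequence.

The quotient complex $a=0$ computes $E_2(X;BP)$. The subcomplex $a\ge1$ computes $E_2(X;R)$ shifted by one, by the splitting used in Proposition 5.2(3). This gives the long exact sequence.

Its connecting map is, up to sign, the map induced by $BP\to R$. Indeed, naturality reduces this to the double complex with $BP$ in place of $R$, whose two augmentations induce the same map on cohomology. ∎

**Proof of Theorem A(1).** Let $p$ be odd and $M=R^a\wedge Y_b$. For $k\ge1$, the weight $k$ part of $e(M)_0$ lies in $\bar V$. So it lifts uniquely to a subgroup $V_k(M)\subset V$. Let $W(M)\subset\pi_*M$ be the preimage of the weight $0$ part of $e(M)_0$. Then
$$\pi_*M=W(M)\oplus\bigoplus_{k\ge1}V_k(M),$$
compatibly with all cofaces. This splits the double complex of the previous proof. Note that $V_k(Y_b)=0$.

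By (6.2), the isomorphism (6.3) lies in total weight $k$. So $V_k(R^\bullet\wedge Y_b)$ has cohomology $\Sigma^k\mathrm{gr}^kN\otimes\pi_*Y_b$, in position $n+k+2$ only. The contribution of $V_k$ to $E_2^{s,t}(X;R)$ is the cohomology of its double complex in total degree $s+1$. This is
$$\mathrm{Ext}^{s-n-k-1,\,t-k}(\mathrm{gr}^kN;X).$$

The weight $0$ part of $C_e(Y_b)_0$ is acyclic. Hence
$$W(R^\bullet\wedge Y_b)\simeq C_\rho(Y_b)_1\simeq(\Gamma\rho(Y_b))_1,$$
compatibly with the maps to $\pi_*Y_b$. Define $W^{s,t}$ as the summand of $E_2^{s,t}(X;R)$ coming from $W$. The $W$-summand of the long exact sequence in (2) is the asserted sequence, and its first map is (5.1). ∎

**Proof of Theorem B.** Put $M^\bullet=R^{\bullet+1}\wedge X$. The Hurewicz map is injective on the torsion subcomplex $V^\bullet$. So in the square
$$\begin{array}{ccc}\pi_*M^\bullet&\to&\mathrm{Tot}\,\Omega(M^\bullet)\\ \downarrow&&\downarrow\\ \pi_*M^\bullet/V^\bullet&\to&\mathrm{Tot}\,\Omega(M^\bullet)/V^\bullet\end{array}$$
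the vertical maps are surjections with the same kernel. This yields a Mayer–Vietoris sequence.

The upper right corner computes $\mathrm{Ext}_{A_*}(\mathbb F_p,H_*X)$, by (6.1). The lower left corner is $\bar\rho(M^\bullet)_0$, so it computes $H^*(\mathfrak M_n;\mathcal F_X)$ by Proposition 5.2(3).

Let $T^*$ be the cohomology of the lower right corner. Taking cobar cohomology first gives a spectral sequence
$$H^i(\bar e(M^\bullet)_k)\Rightarrow T^{i+k}.$$
Proposition 5.2(3) identifies its terms, and $\Sigma^k$ converts the stem to the internal degree. For odd $p$ the complex splits by total weight. By (6.2), each summand contributes only one row, which gives the direct sum. ∎

**Proof of Corollary D.** (1) By Lemma 5.1, all $N_j$ vanish in internal degrees below $d_n$. In internal degree $d_n$, the only nonzero group is a $\mathbb Z/p$ in $N_{n+1}$. So $D^{*,t}=0$ for $t<d_n$, and $D^{n+1,d_n}=\mathbb Z/p$. Apply Theorem A(2).

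(2) We have $\mathrm{Ext}(BP_*/I;\mathbb S)=\mathrm{Ext}_P(\mathbb F_p,\mathbb F_p)$. Its May $E_1$-term [R, §3.2] is exterior on classes $h_{i,j}$ and polynomial on classes $b_{i,j}$. The class $h_{1,0}$ has $t=2(p-1)$, and every other generator has $s\leq2$ and $t\ge2p(p-1)$. So these Ext groups vanish for $t<\varphi(s)$.

Let $L$ be a finite type comodule that is zero below internal degree $c$. Filter $L$ by powers of $I$, and filter the quotients by internal degree. Lemma 2.1 gives $\mathrm{Ext}^{s,t}(L;\mathbb S)=0$ for $t<c+\varphi(s)$.

Put $w=2p(p-1)$. Then $\varphi(s)\le\varphi(s-m)+mw$ for $0\le m\le s$. For $n\ge1$ and $i\le n$ we have $|v_{n+1}|-|v_i|\ge w$. So $F^kN$ is zero below internal degree $(n+k+1)w$. Therefore each of
$$E_2^{s,t}(\mathbb S;BP),\qquad\mathrm{Ext}^{s-n,t}(F^1N;\mathbb S),\qquad\mathrm{Ext}^{s-n-k-1,t-k}(\mathrm{gr}^kN;\mathbb S)$$
vanishes for $t<\varphi(s)$. Apply Theorem A(1). ∎

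## 7. Proof of Theorem E

Consider the square
$$\begin{array}{ccc}\mathrm{Syn}_{\mathcal P}(\mathrm{Sp})&\xrightarrow{\lambda}&\mathrm{Syn}_{\mathbb F_p}(\mathrm{Sp})\\ {\scriptstyle i}\downarrow&&\downarrow{\scriptstyle i}\\ \mathrm{Syn}_{\mathcal P}(\mathrm{Mod}_{\mathbb Z})&\xrightarrow{\mu}&\mathrm{Syn}_{\mathbb F_p}(\mathrm{Mod}_{\mathbb Z}).\end{array}$$
Besides full faithfulness, we use the following facts from [BuP, §§4.4–4.5 and Appendix A].

- All four functors are $t$-exact and preserve colimits.
- In each row, both categories are $t$-exact Bousfield localizations of the category of additive spectral presheaves on the compact objects, compatibly with the horizontal functor. Consequently $\lambda$ and $\mu$ are localizations.
- The lower left heart is $\mathrm{Rep}(\mathcal P)$. Its objects are couples $(L\rightleftarrows L')$, with an integral part $L$ and a mod $p$ part $L'$. On hearts, $i$ forgets the coaction, while $\lambda$ and $\mu$ keep the mod $p$ part.

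Write $\mathsf P$ for the couple-valued homology theory. The essential image of $\Theta$ is a localizing subcategory, since $\Theta$ is fully faithful and preserves colimits.

**Step 1: generators of $\ker\mu$.** An additive presheaf is an $\mathbb F_p$-sheaf exactly when it takes the fibre sequence of every mod $p$ homology surjection $M\to M'$ of compact objects to a fibre sequence [P, Theorem 2.8]. So the kernel of $\mathbb F_p$-sheafification is generated by the discrete presheaves $\mathrm{coker}([-,M]\to[-,M'])$.

Hence $\ker\mu$ is generated by the couples $\mathrm{coker}(\mathsf PM\to\mathsf PM')$. These have the form $(L\rightleftarrows0)$. Taking a free resolution of $L$ shows that $\ker\mu$ is generated by the internal shifts of $(\mathbb Z_{(p)}\rightleftarrows0)$.

**Step 2: the generators lift.** In the upper left heart, let
$$\kappa=\mathrm{coker}\big(\mathsf P(\Sigma^{-1}\mathbb S/p)\to\mathsf P(\mathbb S)\big),$$
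induced by the pinch map. This map is onto in mod $p$ homology and zero in integral homology. So $\lambda\kappa=0$ and $i\kappa=(\mathbb Z_{(p)}\rightleftarrows0)$. The same holds for its internal shifts. By Step 1, the image of $\Theta$ contains $(0,y)$ for every $y\in\ker\mu$.

**Step 3: essential surjectivity.** Let $(x,y)$, with $ix\simeq\mu y$, be an object of the pullback. Choose $\tilde x$ with $\lambda\tilde x\simeq x$, and let $\mu_*$ be the right adjoint of $\mu$. The unit gives maps
$$(x,y)\to(x,\mu_*ix)\leftarrow(x,i\tilde x)=\Theta\tilde x.$$
Both fibres lie in $0\times\ker\mu$. By Step 2, $(x,y)$ is in the image of $\Theta$. So $\Theta$ is an equivalence.

The functor $\Theta$ is $t$-exact for the componentwise $t$-structure on the pullback. It therefore restricts to an equivalence of hearts, which is the abelian statement.

Finally, the pullback of bounded derived categories has a bounded $t$-structure with this same heart. The fully faithful exact functor of [BuP, Theorem 1.4] has the heart in its image, so it is an equivalence. ∎

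## 8. Connective Morava $K$-theory

In this section, either $R=H\mathbb Z_{(p)}$ with $n=0$, or $p$ is odd and $R=k(n)$. For any spectrum $M$, let $\Phi^j(M)$ be the $j$-th cohomology group of
$$\pi_*M\to\Omega^0(M)\to\Omega^1(M)\to\cdots,$$
with $\pi_*M$ in position $0$. Change of rings gives
$$\Phi^0(R\wedge X)=v_nR_*X,\qquad \Phi^1(R\wedge X)=\frac{\ker(Q_n\mid H_*X)}{\mathrm{im}(R_*X\to H_*X)},$$
and $\Phi^j(R\wedge X)=q_n^{j-1}H(H_*X;Q_n)$ for $j\ge2$.

**Theorem F.** *The quotient $\Psi=R_*R/(v_n\text{-torsion})$ is a flat Hopf algebroid over $R_*$. For every spectrum $X$ there is a natural long exact sequence*
$$\cdots\to\Delta^s\to E_2^s(X;R)\to\mathrm{Ext}^s_{A_*}(\mathbb F_p,H_*X)\to\Delta^{s+1}\to\cdots$$
*and a first-quadrant spectral sequence $\mathrm{Ext}^i_\Psi(R_*,\Phi^j(R\wedge X))\Rightarrow\Delta^{i+j}$.*

For $n=0$ we have $\Psi=\mathbb Z_{(p)}$, so $\Delta^j=\Phi^j(R\wedge X)$. This is the relative form of the Mayer–Vietoris sequence of [BuP].

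*Proof.* The $R_*$-module $R_*R$ is the sum of a free module and a module killed by $v_n$ ([Y]; see [BuP, §§4.1, 5.1]). By conjugation, this holds for either module structure. Since $R_*$ is a graded principal ideal domain, $R$-modules are determined by their homotopy modules. So $R\wedge R\simeq F\vee F'$ as right $R$-modules, with $F$ free and $F'$ a wedge of suspensions of $R/v_n\simeq H$.

Hence $\Psi\cong\pi_*F$ is free, and $\pi_*(R^3)/(v_n\text{-torsion})\cong\Psi\otimes_{R_*}\Psi$. The usual structure maps therefore make $\Psi$ a Hopf algebroid.

Each $\Phi^j$ commutes with wedges and suspensions, and vanishes on $H$-modules. A class $x\in R_*R$ determines a right module map $\Sigma^{|x|}R\to R\wedge R$, which factors through $F'$ if $x$ is $v_n$-torsion. So for every spectrum $Z$ we obtain a natural map
$$\Psi\otimes_{R_*}\Phi^j(R\wedge Z)\to\Phi^j(R\wedge R\wedge Z).$$
It is an isomorphism, because both sides equal $\Phi^j(F\wedge Z)$. Iterating identifies $\Phi^j(R^{\bullet+1}\wedge X)$ with the cobar complex of the $\Psi$-comodule $\Phi^j(R\wedge X)$.

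Let $\Delta^*$ be the cohomology of the fibre of
$$\pi_*(R^{\bullet+1}\wedge X)\to\mathrm{Tot}\,\Omega(R^{\bullet+1}\wedge X).$$
The argument for (6.1) identifies the cohomology of the target and gives the long exact sequence. Taking cohomology first in the $\Omega$-direction gives the spectral sequence. ∎

## References

- [A] J. F. Adams, *Stable Homotopy and Generalised Homology*, Univ. of Chicago Press, 1974.
- [BBBCX] A. Beaudry, M. Behrens, P. Bhattacharya, D. Culver, Z. Xu, *On the $E_2$-term of the bo-Adams spectral sequence*, J. Topol. 13 (2020), 356–415.
- [BuP] R. Burklund, P. Pstrągowski, *Quivers and the Adams spectral sequence*, Adv. Math. 471 (2025), 110270; arXiv:2305.08231.
- [C1] D. Culver, *On $BP\langle2\rangle$-cooperations*, arXiv:1708.03001.
- [C2] D. Culver, *The $BP\langle2\rangle$-cooperations at odd primes*, arXiv:1809.06898.
- [EFS] D. Eisenbud, G. Fløystad, F.-O. Schreyer, *Sheaf cohomology and free resolutions over exterior algebras*, Trans. AMS 355 (2003).
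- [G1] J. González, *The regular complex in the $BP\langle1\rangle$-Adams spectral sequence*, Trans. AMS 350 (1998), 2629–2664.
- [G2] J. González, *A vanishing line in the $BP\langle1\rangle$-Adams spectral sequence*, Topology 39 (2000), 1137–1153.
- [HW] J. Hahn, D. Wilson, *Redshift and multiplication for truncated Brown–Peterson spectra*, Ann. of Math. 196 (2022), 1277–1351.
- [Mar] H. R. Margolis, *Eilenberg–Mac Lane spectra*, Proc. AMS 43 (1974).
- [Mat] H. Matsumura, *Commutative Ring Theory*, Cambridge Univ. Press, 1986.
- [Mi] H. R. Miller, *On relations between Adams spectral sequences, with an application to the stable homotopy of a Moore space*, J. Pure Appl. Algebra 20 (1981), 287–312.
- [MRW] H. R. Miller, D. C. Ravenel, W. S. Wilson, *Periodic phenomena in the Adams–Novikov spectral sequence*, Ann. of Math. 106 (1977).
- [P] P. Pstrągowski, *Synthetic spectra and the cellular motivic category*, Invent. Math. 232 (2023).
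- [R] D. C. Ravenel, *Complex Cobordism and Stable Homotopy Groups of Spheres*, Academic Press, 1986.
- [T] E. E. Tatum, *On a spectrum-level splitting of the $BP\langle2\rangle$-cooperations algebra*, arXiv:2208.11772.
- [Y] N. Yagita, *On the Steenrod algebra of Morava $K$-theory*, J. London Math. Soc. (2) 22 (1980), 423–438.
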